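\documentclass{amsart}
\usepackage{amssymb}
\input xy
\xyoption{all}

\newcommand{\w}{\omega}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IY}{\mathbb Y}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\R}{\mathcal R}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Pyt}{\mathfrak P}
\newcommand{\Pup}{\mathfrak P_{\uparrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Monotone Pytkeev networks and function spaces}
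\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banakh proved that $C_k(X,Y)$ is a $\Pyt_0$-space whenever $X$ is an $\aleph_0$-space and $Y$ is a $\Pyt_0$-space. Gabriyelyan and K\c akol asked whether the same holds for the larger class of $\Pyt$-spaces. We show that the answer is negative and determine the domains and the targets for which it is affirmative. A Tychonoff space $X$ is hemicompact if and only if $C_k(X,Y)$ is a $\Pyt$-space for every $\Pyt$-space $Y$. A regular space $Y$ has a $\sigma$-locally finite {\em monotone} Pytkeev network if and only if $C_k(X,Y)$ is a $\Pyt$-space for every $\aleph_0$-space $X$. Such networks exist in $\Pyt_0$-spaces, in metrizable spaces, and in all topological groups that are $\Pyt$-spaces. We also replace the hypotheses on the domain and on its ideal of compact sets in Banakh's theorem by a necessary and sufficient condition.
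\end{abstract}
\maketitle

The starting point of this paper is Banakh's theorem \cite[Theorem 2.2]{Ban}: if $\I$ is a discretely-complete ideal of compact sets in an $\aleph_0$-space $X$, then the operation $Y\mapsto C_\I(X,Y)$ preserves $\Pyt_0$-spaces. Gabriyelyan and K\c akol \cite{GK} introduced $\Pyt$-spaces, the non-separable counterpart of $\Pyt_0$-spaces. They proved that $C_k(X,Y)$ has the strong Pytkeev property for every $\aleph_0$-space $X$ and $\Pyt$-space $Y$, and asked whether it is a $\Pyt$-space \cite[Question 6.2]{GK}. Banakh and Gabriyelyan \cite{BG} confirmed this for metrizable $Y$. We answer the question in general.

Section~\ref{s1} defines $\Pup$-spaces, which form a subclass of the $\Pyt$-spaces containing the $\Pyt_0$-spaces and the metrizable spaces. In Section~\ref{s2} we characterize the pairs $(X,\I)$ for which the conclusion of Banakh's theorem holds, and show that for these pairs $C_\I(X,\cdot)$ preserves $\Pup$-spaces as well (Theorem~\ref{main}). By Section~\ref{s3}, this class of targets cannot be enlarged: $C_k(\IQ,Y)$ is a $\Pyt$-space only if $Y$ is a $\Pup$-space. Section~\ref{s4} shows that $C_k(X,\cdot)$ preserves all $\Pyt$-spaces when $X$ is hemicompact, with no metrizability assumption on its compact subsets. Section~\ref{s5} proves the converse by constructing a single paracompact $\Pyt$-space $\IY$ such that $C_k(X,\IY)$ is a $\Pyt$-space only for hemicompact $X$ (Theorem~\ref{t:hemi}).

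\section{$\Pup$-spaces and their relation to $\Pyt_0$-spaces and $\Pyt$-spaces}\label{s1}

All spaces in this paper are regular $T_1$-spaces. (Theorem 2.2 of \cite{Ban} also covers non-regular spaces, which we do not consider.) A set $A$ {\em accumulates} at a point $z$ if it has infinite intersection with every neighborhood of $z$.

\begin{definition}
A sequence $(P_m)_{m\in\w}$ of subsets of a space $Z$ is {\em absorbing at} $z\in Z$ if $P_m\subset P_{m+1}$ for all $m$, $z\in\bigcup_mP_m$, and every set accumulating at $z$ has infinite intersection with some $P_m$.

A family $\N$ of subsets of $Z$ which is a network at $z$ is called
\begin{itemize}
\item a {\em Pytkeev network at $z$} if, whenever $O$ is a neighborhood of $z$ and $A$ accumulates at $z$, some $N\in\N$ lies in $O$ and has infinite intersection with $A$;
\item a {\em strict Pytkeev network at $z$} if such $N$ can always be chosen to contain $z$;
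\item a {\em monotone Pytkeev network at $z$} if for every neighborhood $O$ of $z$ the family $\N$ contains a sequence of subsets of $O$ which is absorbing at $z$.
\end{itemize}
We drop the words ``at $z$'' if the condition holds at all points of $Z$.
\end{definition}

\begin{definition}
A space is said
\begin{itemize}
\item to be {\em cosmic} if it has a countable network;
\item to be an {\em $\aleph_0$-space} if it has a countable family $\K$ of subsets such that for every compact $C$ and open $U\supset C$ there is $K\in\K$ with $C\subset K\subset U$;
\item to be a {\em $\Pyt_0$-space} if it has a countable Pytkeev network;
\item to be a {\em $\Pup$-space} if it has a $\sigma$-locally finite monotone Pytkeev network;
\item to be a {\em $\Pyt$-space} if it has a $\sigma$-locally finite strict Pytkeev network;
\item to have the {\em strong Pytkeev property} if every point has a countable Pytkeev network.
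\end{itemize}
\end{definition}

Every base is a monotone Pytkeev network, and so is every countable Pytkeev network closed under finite unions. This gives the diagram
$$
\xymatrix{
\mbox{$\Pyt_0$-space}\ar@{=>}[r]&\mbox{$\Pup$-space}\ar@{=>}[r]&\mbox{$\Pyt$-space}\ar@{=>}[d]\\
\mbox{metrizable}\ar@{=>}[ru]&\mbox{countably tight}&\mbox{strong Pytkeev property.}\ar@{=>}[l]
}
$$
For the last implication, given a set $A$ accumulating at $z$, pick a point of $A$ in each member of a countable Pytkeev network at $z$ that meets $A$.

\begin{remark}
The $\aleph_0$-spaces are due to Michael \cite{Mi}, and the strong Pytkeev property to Tsaban and Zdomskyy \cite{TZ}. Strict Pytkeev networks come from \cite{Ban} and are called $cp$-networks in \cite{GK}. Every $\Pyt_0$-space is an $\aleph_0$-space \cite{Ban}, and subspaces and countable products of $\Pyt$-spaces are $\Pyt$-spaces \cite{GK}. For $\sigma$-locally finite $k$-networks the analogue of the question of Gabriyelyan and K\c akol has an affirmative answer, by the work of O'Meara \cite{OM}, Guthrie \cite{Gu} and Foged \cite{Fo}.
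\end{remark}

We begin with four properties of absorbing sequences. The first is close to the description of Pytkeev networks by sequences in \cite{Ban2}, and the last uses a diagonal argument from \cite[\S1]{BL}.

\begin{lemma}\label{l:abs}
Let $(P_m)$ be an increasing sequence of subsets of a space $Z$.
\begin{enumerate}
\item Let $(P_m)$ be absorbing at each point of a compact set $L$. If $(z_a)_{a\in S}$ is an indexed family of points such that each $P_m$ contains $z_a$ for only finitely many $a$, then some open neighborhood of $L$ contains $z_a$ for only finitely many $a$. Moreover, $L\subset P_m$ for some $m$.
\item If $\pi:Z'\to Z$ is continuous and $(P_m)$ is absorbing at $\pi(z')$, then $(\pi^{-1}(P_m))$ is absorbing at $z'$.
\item If $(P_m)$ and $(P'_m)$ are absorbing at $z$, then so is $(P_m\cap P'_m)$.
\item If $(P_m)$ is absorbing at $z$, then $\bigcup_mP_m$ is a neighborhood of $z$. If $Z$ is countably tight, then the set of points at which $(P_m)$ is absorbing is open.
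\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z\in L$. The set $\{z_a:a\in S\}$ does not accumulate at $z$, so an open neighborhood of $z$ meets it in at most the point $z$. As $z$ lies in some $P_m$, we have $z_a=z$ for only finitely many $a$. Finitely many of these neighborhoods cover $L$, which proves the first assertion. That assertion excludes a choice of points $z_m\in L\setminus P_m$ for all $m$.

(2) If $A\subset Z'$ has finite intersection with each $\pi^{-1}(P_m)$, apply (1) to $L=\{\pi(z')\}$ and the family $(\pi(a))_{a\in A}$ to see that $A$ does not accumulate at $z'$.

(3) Let $A$ have finite intersection with each $P_m\cap P'_m$. Put $r(a)=\min\{m:a\in P_m\}$, where $\min\emptyset=\infty$, and define $r'$ likewise from $(P'_m)$. The set $A_1=\{a\in A:r'(a)\le r(a)\}$ has finite intersection with each $P_m$, and $A\setminus A_1$ has finite intersection with each $P'_m$. So neither set accumulates at $z$, and nor does $A$.

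(4) The complement of $P=\bigcup_mP_m$ neither contains $z$ nor accumulates at $z$, so $P$ is a neighborhood of $z$. Let $V$ be the set of points at which $(P_m)$ is absorbing. Suppose that $Z$ is countably tight and $z\in V$ is not interior to $V$. Then $z$ lies in the closure of a set $\{z_i:i\in\w\}\subset P\setminus V$. Choose a set $A_i$ which accumulates at $z_i$ and has finite intersection with each $P_m$. The set $\bigcup_i(A_i\setminus P_i)$ accumulates at every $z_i$, hence at $z$, and has finite intersection with each $P_m$. This contradicts $z\in V$.
\end{proof}

By regularity, the closures of the members of a Pytkeev network of any of the three kinds form a network of the same kind. Hence every $\Pyt$-space $Y$ has a strict Pytkeev network $\PP=\bigcup_m\PP_m$, where $\PP_0\subset\PP_1\subset\cdots$ are locally finite families of closed sets, each closed under finite intersections. We call such a network {\em standard}. For a neighborhood $U$ of a point $y$, the sets
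$$P_m(y,U)=\bigcup\{P\in\PP_m:y\in P\subset U\}$$
form a sequence absorbing at $y$.

\begin{lemma}\label{l:exp}
Let $\PP$ be a standard network and $k\in\w$. There are sets $E_{k,m}(Q)$, for $Q\in\PP_k$ and $m\in\w$, such that each sequence $(E_{k,m}(Q))_{m\in\w}$ is absorbing at all points of $Q$, and each indexed family $(E_{k,m}(Q))_{Q\in\PP_k}$ is locally finite.
\end{lemma}

\begin{proof}
Let $E_{k,m}(Q)$ be the union of those $P\in\PP_m$ which meet $Q$ and meet only finitely many members of $\PP_k$. Every $P\in\PP_m$ is used for only finitely many $Q$, which gives local finiteness. If $y\in Q$ and $W$ is a neighborhood of $y$ meeting finitely many members of $\PP_k$, then $P_m(y,W)\subset E_{k,m}(Q)$ for all $m$.
\end{proof}

\begin{proposition}\label{p:crit}
Let $\PP$ be a standard network in a $\Pyt$-space $Y$, and let a countable family $\R_Q$ of subsets of $Y$ be assigned to each non-empty $Q\in\PP$. Assume that for every open $U\subset Y$ and $y\in U$ there is $Q\in\PP$ such that $y\in Q$ and $\R_Q$ contains a sequence of subsets of $U$ absorbing at $y$. Then $Y$ is a $\Pup$-space.
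\end{proposition}

\begin{proof}
The sets $E_{k,m}(Q)\cap R$, where $k,m\in\w$, $\emptyset\ne Q\in\PP_k$ and $R\in\R_Q$, form a monotone Pytkeev network by Lemma~\ref{l:abs}(3). Enumerate each $\R_Q$. Fixing $k$, $m$ and the index of $R$, we get a locally finite subfamily.
\end{proof}

A {\em paratopological lop} \cite{Ban} is a space with a continuous multiplication which has a two-sided unit $e$ and whose left shifts are homeomorphisms. Topological groups are examples. The products of networks used in \cite[\S4]{Ban} give the following fact.

\begin{corollary}\label{c:lop}
If a paratopological lop is a $\Pyt$-space, then it is a $\Pup$-space.
\end{corollary}

\begin{proof}
Let $\R_Q$ consist of the products $Q\cdot S$, where $S$ is a finite union of members of $\PP$ containing $e$. Given a neighborhood $U$ of $y=ye$, find $Q\in\PP$ and a neighborhood $W$ of $e$ with $y\in Q$ and $Q\cdot W\subset U$. The sets $Q\cdot P_m(e,W)\in\R_Q$ lie in $U$ and contain the sets $y\cdot P_m(e,W)$, so they form a sequence absorbing at $y$.
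\end{proof}

\section{Function spaces with values in $\Pyt_0$-spaces and $\Pup$-spaces}\label{s2}

From now on, $X$ is a non-empty Tychonoff space and $\I$ is an {\em ideal of compact sets} in $X$, that is, a cover of $X$ by compact sets which is closed under finite unions and under passing to closed subsets. For $K\subset X$ and $P\subset Y$ let $[K;P]$ be the set of continuous maps $f:X\to Y$ with $f(K)\subset P$. The sets $[C;U]$ with $C\in\I$ and $U$ open form a subbase of a regular space $C_\I(X,Y)$, denoted by $C_k(X,Y)$ if $\I$ consists of all compact sets. We write $\hat y$ for the constant function with value $y$. The map $y\mapsto\hat y$ is an embedding, and the subbasic sets $[C;U]$ with $y\in U$ form a base at $\hat y$.

The ideal $\I$ has {\em countable cofinality} if there are sets $C_n\in\I$, $n\in\w$, such that each member of $\I$ lies in some $C_n$. For the ideal of all compact sets this means that $X$ is {\em hemicompact}. The ideal is {\em discretely-complete} \cite{Ban} if it contains every compact set $A$ for which $A\setminus C$ is countable and discrete for some $C\in\I$.

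The letter $J$ stands for $[0,1]$. If $X$ is zero-dimensional (has a base of clopen sets), then $J=\{0,1\}$ is also allowed. In both cases, for a compact set $C\subset X$ and a closed set $F$ disjoint from $C$ there is a continuous $u:X\to J$ equal to $0$ on $C$ and to $1$ on $F$.

\begin{definition}
A decreasing sequence $(K_m)_{m\in\w}$ of closed subsets of $X$ is a {\em funnel} with {\em core} $D=\bigcap_mK_m$ if
\begin{itemize}
\item[(F1)] $D\in\I$ and every neighborhood of $D$ contains some $K_m$;
\item[(F2)] whenever $m_n\to\infty$ and $W_n$ is an open set meeting $K_{m_n}$ for each $n\in\w$, some member of $\I$ meets all the sets $W_n$.
\end{itemize}
We call $\I$ a {\em Pytkeev ideal} if there is a countable family $\K$ such that each member of $\I$ lies in the core of a funnel whose terms belong to $\K$.
\end{definition}

A constant sequence with value in $\I$ is a funnel, so ideals of countable cofinality are Pytkeev ideals.

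\begin{example}\label{ex}
Every discretely-complete ideal in an $\aleph_0$-space is a Pytkeev ideal. The compact subsets of $\IR$ containing only finitely many irrational points form a Pytkeev ideal which is not discretely-complete.
\end{example}

\begin{proof}
The family $\K$ in the definition of an $\aleph_0$-space can be taken to consist of closed sets and to be closed under finite intersections. Then each $D\in\I$ is the intersection of a decreasing sequence $(K_m)$ in $\K$ satisfying (F1). In the situation of (F2), pick $x_n\in W_n\cap K_{m_n}$. Every neighborhood of $D$ contains almost all $x_n$. Hence $A=D\cup\{x_n:n\in\w\}$ is compact and $A\setminus D$ is discrete, so $A\in\I$.

For the second ideal, let $K_m$ be the union of the intervals $[i2^{-m},(i+1)2^{-m}]$, $i\in\mathbb Z$, that meet $D$, and choose the points $x_n$ rational. An injective convergent sequence of irrational numbers shows that this ideal is not discretely-complete.
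\end{proof}

The proof of the next lemma follows the two steps of the proof of \cite[Theorem 2.2]{Ban}.

\begin{lemma}\label{l:key}
Let $Y$ be countably tight, $f\in C_\I(X,Y)$, $F\subset X$ closed, and $(K_m)$ a funnel with core $D$. If an increasing sequence $(P_m)$ of closed subsets of $Y$ is absorbing at each point of $f(D\cap F)$, then the sets $S_m=[K_m\cap F;P_m]$ form a sequence absorbing at $f$.
\end{lemma}

\begin{proof}
Let $V$ be the open set of points at which $(P_m)$ is absorbing. By (F1), applied to $G\cup(X\setminus F)$, every open set $G\supset D\cap F$ contains $K_m\cap F$ for all large $m$.

First we show that the neighborhood $O=[D\cap F;V]$ of $f$ lies in $\bigcup_mS_m$. Otherwise there are $g\in O$ and points $x_m\in K_m\cap F$ with $g(x_m)\notin P_m$. By Lemma~\ref{l:abs}(1), some open set $V'\supset g(D\cap F)$ contains $g(x_m)$ for only finitely many $m$. But $g^{-1}(V')$ contains $K_m\cap F$ for all large $m$, a contradiction.

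Now suppose that a set $\A$ accumulates at $f$ and has finite intersection with each $S_m$. Choose an open $G\supset D\cap F$ with $f(\overline G)\subset V$ and a number $r$ with $K_r\cap F\subset G$. We may assume that $\A\subset O\setminus S_r$. By the first step, $\A$ is countable; enumerate it injectively as $\{g_n:n\in\w\}$. Let $m_n\ge r$ be the largest $m$ with $g_n\notin S_m$. Then $m_n\to\infty$, and the open set $W_n=G\cap g_n^{-1}(Y\setminus P_{m_n})$ meets $K_{m_n}$.

By (F2) there are $E\in\I$ and points $x_n\in E\cap W_n$. The set $L=E\cap\overline G$ belongs to $\I$ and contains all $x_n$, and $f(L)\subset V$. Since $g_n(x_n)\notin P_{m_n}$, Lemma~\ref{l:abs}(1) gives an open $V''\supset f(L)$ containing $g_n(x_n)$ for only finitely many $n$. Thus the neighborhood $[L;V'']$ of $f$ has finite intersection with $\A$, a contradiction.
\end{proof}

\begin{theorem}\label{t:local}
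The following conditions are equivalent:
\begin{enumerate}
\item $\I$ is a Pytkeev ideal;
\item $C_\I(X,Y)$ has the strong Pytkeev property for every $\Pyt$-space $Y$;
\item $C_\I(X,J)$ has the strong Pytkeev property.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$. Let $\K$ witness (1). For any open cover of $X$, condition (F1) puts each point into a member of $\K$ which is covered by finitely many sets of the cover. So $X$ is Lindel\"of. Fix a standard network $\PP$ in $Y$ and $f\in C_\I(X,Y)$. The family $\R$ of finite unions of members of $\PP$ meeting the Lindel\"of set $f(X)$ is countable.

Let $[C;U]$ be a subbasic neighborhood of $f$. Take a funnel $(K_m)$ in $\K$ with core $D\supset C$. The sets
$$P_m=\bigcup\{P\in\PP_m:P\subset U,\ P\cap f(D)\ne\emptyset\}$$
belong to $\R$ and form a sequence absorbing at each point of $f(D)\cap U$. Choose $k$ with $f(C)\subset P_k$. By Lemma~\ref{l:key}, the subsets $[K_m\cap f^{-1}(P_k);P_m]$ of $[C;U]$ form a sequence absorbing at $f$. By Lemma~\ref{l:abs}(3), the finite intersections of the sets $[K\cap f^{-1}(R);R']$, with $K\in\K$ and $R,R'\in\R$, form a countable Pytkeev network at $f$.

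$(2)\Ra(3)$ is trivial.

$(3)\Ra(1)$. Let $\N$ be a countable Pytkeev network at $\hat0$, closed under finite unions. We show that (1) is witnessed by the closed sets
$$K(N)=\{x\in X:g(x)\le\tfrac12\mbox{ for all }g\in N\},\quad N\in\N.$$
Given $C\in\I$, choose in $\N$ a sequence $(N_m)$ of subsets of $[C;J\cap[0,\frac12)]$ absorbing at $\hat0$. The sets $K_m=K(N_m)$ decrease, and $D=\bigcap_mK_m$ contains $C$.

The neighborhood $\bigcup_mN_m$ of $\hat 0$ contains $[L;\{0\}]$ for some $L\in\I$. If $G\supset L$ is open, then a function equal to $0$ on $L$ and to $1$ outside $G$ belongs to some $N_m$, so $K_m\subset G$. Consequently $D\subset L$ and $D\in\I$. If an open set $G$ is only known to contain $D$, then the compact set $L\setminus G$ misses some $K_i$. The neighborhood $G\cup(X\setminus K_i)$ of $L$ contains $K_m$ for some $m\ge i$, and then $K_m\subset G$. This proves (F1).

In the situation of (F2), choose a continuous $g_n:X\to J$ which vanishes outside $W_n$ and equals $1$ at a point of $K_{m_n}$. Then $g_n\notin N_{m_n}$. By Lemma~\ref{l:abs}(1), there is $E\in\I$ such that $g_n\in[E;\{0\}]$ for only finitely many $n$. So $E$ meets almost all $W_n$, and after adding finitely many points it meets all of them.
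\end{proof}

\begin{remark}
For the ideal of all compact sets, (F2) follows from (F1). In this case the characterization $(1)\Leftrightarrow(3)$ should be credited to Gartside and Morgan \cite{GM}, and statement (2) was proved for $\aleph_0$-spaces $X$ in \cite{GK}.
\end{remark}

\begin{theorem}\label{main}
The following conditions are equivalent:
\begin{enumerate}
\item $X$ is cosmic and $\I$ is a Pytkeev ideal;
\item $C_\I(X,Y)$ is a $\Pyt_0$-space for every $\Pyt_0$-space $Y$;
\item $C_\I(X,[0,1])$ is a $\Pyt_0$-space.
\end{enumerate}
If they hold, then $C_\I(X,Y)$ is a $\Pup$-space for every $\Pup$-space $Y$.
\end{theorem}

\begin{proof}
Assume (1), and let $\K$ witness that $\I$ is a Pytkeev ideal. We prove (2) together with the last assertion. Let $\PP$ be a $\sigma$-locally finite monotone Pytkeev network of closed sets in $Y$, chosen countable if $Y$ is a $\Pyt_0$-space.

The cosmic space $X$ has a continuous injection into a separable metrizable space. Let $\F$ consist of the preimages of finite unions of closures of members of a countable base. For any disjoint compact sets $C,C'\subset X$ there is $F\in\F$ with $C\subset F\subset X\setminus C'$. Let $\N$ consist of the finite intersections of the sets
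$$[K\cap F;P],\quad\mbox{where }K\in\K,\ F\in\F,\ K\cap F\ne\emptyset,\ P\in\PP.$$
If $K,F$ are fixed and $P$ runs over a locally finite family, then these sets form a locally finite family: as in \cite{BG}, it suffices to evaluate at one point of $K\cap F$. So $\N$ is $\sigma$-locally finite, and it is countable if $\PP$ is.

We check that $\N$ is a monotone Pytkeev network. By Lemma~\ref{l:abs}(3), we need only consider a subbasic neighborhood $[C;U]$ of a function $f$, with $C\ne\emptyset$. Using Lemma~\ref{l:abs}(4) and compactness, write $C$ as a union of non-empty compact sets $C_1,\dots,C_n$ such that, for each $i$, some sequence $(P_{i,m})_m$ in $\PP$ consists of subsets of $U$ and is absorbing at all points of an open set $V_i\supset f(C_i)$. Take a funnel $(K_m)$ in $\K$ with core $D\supset C$, and a set $F_i\in\F$ which contains $C_i$ and misses $D\setminus f^{-1}(V_i)$. The sets
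$$\bigcap_{i=1}^n[K_m\cap F_i;P_{i,m}]\in\N$$
lie in $[C;U]$. By Lemmas~\ref{l:key} and \ref{l:abs}(3), they form a sequence absorbing at $f$.

The implication $(2)\Ra(3)$ is trivial. If (3) holds, then $\I$ is a Pytkeev ideal by Theorem~\ref{t:local}. Let $\N$ be a countable network in $C_\I(X,[0,1])$. Given an open $W\subset X$ and $x\in W$, take a function $f$ with $f(x)=1$ that vanishes outside $W$, and $N\in\N$ with $f\in N\subset[\{x\};(0,1]]$. Then $x\in\bigcap_{g\in N}g^{-1}((0,1])\subset W$. So these intersections form a countable network in $X$.
\end{proof}

\begin{corollary}\label{c:group}
If $X$ is an $\aleph_0$-space and a $\Pyt$-space $Y$ is a paratopological lop (for instance, a topological group), then $C_k(X,Y)$ is a $\Pyt$-space.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{c:lop}, Example~\ref{ex} and Theorem~\ref{main}.
\end{proof}

\section{Detecting $\Pup$-spaces by their function spaces}\label{s3}

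Call a funnel {\em wide} if none of its terms belongs to $\I$. A Pytkeev ideal of uncountable cofinality has a wide funnel, since otherwise the countable family $\K\cap\I$ would be cofinal in $\I$. Both of our converse results rest on the following lemma.

\begin{lemma}\label{l:obs}
Assume that $\I$ has a wide funnel and that $C_\I(X,Y)$ has a $\sigma$-locally finite Pytkeev network. Then there are countable families $\R(c)$, $c\in Y$, of subsets of $Y$ with the following property.

Let $U$ be a neighborhood of a point $y\in Y$, and let $\gamma_{i,n}:J\to Y$, $i,n\in\w$, be continuous maps such that $c_i=\gamma_{i,n}(0)$ does not depend on $n$. Suppose that for each neighborhood $V$ of $y$ there is $i$ with $\gamma_{i,n}(J)\subset V$ for infinitely many $n$. Then there are $i\in\w$ and $R\in\R(c_i)$ such that $R\subset U$ and $\gamma_{i,n}(1)\in R$ for infinitely many $n$.
\end{lemma}

\begin{proof}
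Let $(K_m)$ be a wide funnel. Let $\N=\bigcup_k\N_k$ be a Pytkeev network in $C_\I(X,Y)$, where $\N_0\subset\N_1\subset\cdots$ are locally finite families of closed sets. Write $N(K)=\bigcup_{g\in N}g(K)$ and put
$$\R(c)=\{N(K_m):\hat c\in N\in\N,\ m\in\w\}.$$
Let $y$, $U$ and $\gamma_{i,n}$ be as in the statement.

\begin{claim}\label{cl:O}
There is a neighborhood $O$ of $\hat y$ such that every $N\in\N$ which lies in $O$ and contains some $\hat c_i$ satisfies $N(K_m)\subset U$ for some $m$.
\end{claim}

\begin{proof}
Only countably many sets $N\in\N$ contain some $\hat c_i$ and satisfy $N(K_m)\not\subset U$ for all $m$. If there are none, any $O$ will do. Otherwise list them as $N_l$, $l\in\w$, and choose $h_l\in N_l$ with $h_l(K_l)\not\subset U$. Take an open $U'\ni y$ with $\overline{U'}\subset U$. The open set $h_l^{-1}(Y\setminus\overline{U'})$ meets $K_l$. By (F2), some $E\in\I$ meets all these open sets. Then $O=[E;U']$ contains no $h_l$, and hence no $N_l$.
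\end{proof}

For $i,n\in\w$, the union of the members of $\N_n$ that do not contain $\hat c_i$ is closed. So it misses $[L_{i,n};\{c_i\}]$ for some $L_{i,n}\in\I$. As the funnel is wide, there is a point $x_{i,n}\in K_n\setminus L_{i,n}$. Choose a continuous $u_{i,n}:X\to J$ equal to $0$ on $L_{i,n}$ and to $1$ at $x_{i,n}$, and put $g_{i,n}=\gamma_{i,n}\circ u_{i,n}$. Then
\begin{equation}\label{eq}
g_{i,n}\in N\in\N_n\quad\Longrightarrow\quad\hat c_i\in N.
\end{equation}
The sets $M_k=\bigcup\{N\in\N_k:N\subset O\}$ form a sequence absorbing at $\hat y$.

\begin{claim}
For some $i,k\in\w$ the set $\{n:g_{i,n}\in M_k\}$ is infinite.
\end{claim}

\begin{proof}
Suppose not, and let $S=\{(i,n):g_{i,n}\notin M_i\}$. For each $i$ we have $(i,n)\in S$ for almost all $n$. If $(i,n)\in S$ and $g_{i,n}\in M_k$, then $i<k$; so for each $k$ there are only finitely many such pairs. By Lemma~\ref{l:abs}(1), the point $y$ has a neighborhood $V$ such that $g_{i,n}(X)\subset V$ for only finitely many $(i,n)\in S$. This contradicts the hypothesis on the maps $\gamma_{i,n}$.
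\end{proof}

Fix such $i$ and $k$. By \eqref{eq}, each $g_{i,n}\in M_k$ with $n\ge k$ belongs to one of the finitely many sets $N\in\N_k$ with $\hat c_i\in N\subset O$. One of these sets $N$ contains $g_{i,n}$ for infinitely many $n$. By Claim~\ref{cl:O}, some set $R=N(K_m)\in\R(c_i)$ lies in $U$. If $g_{i,n}\in N$ and $n\ge m$, then $\gamma_{i,n}(1)=g_{i,n}(x_{i,n})\in R$.
\end{proof}

\begin{theorem}\label{t:nec}
Let $X$ be zero-dimensional, $\I$ have uncountable cofinality, and $Y$ have at least two points. If $C_\I(X,Y)$ is a $\Pyt$-space, then $\I$ is a Pytkeev ideal and $Y$ is a $\Pup$-space.
\end{theorem}

\begin{proof}
Take $J=\{0,1\}$. Both $Y$ and $C_\I(X,J)$ embed into $C_\I(X,Y)$, so they are $\Pyt$-spaces. By Theorem~\ref{t:local}, $\I$ is a Pytkeev ideal. Hence it has a wide funnel, and Lemma~\ref{l:obs} provides families $\R(c)$. Let $\PP$ be a standard network in $Y$. For each non-empty $Q\in\PP$ choose $c_Q\in Q$, and let $\R_Q$ consist of the finite unions of members of $\R(c_Q)\cup\{Q\}$. We verify the hypothesis of Proposition~\ref{p:crit}.

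Let $U$ be a neighborhood of $y\in Y$. The members of $\PP$ containing $y$ form a countable network at $y$ closed under finite intersections. So we can choose sets $Q_i\in\PP$ with $y\in Q_i\subset U$ such that the points $c_i=c_{Q_i}$ converge to $y$.

Suppose that no $\R_{Q_i}$ contains a sequence of subsets of $U$ absorbing at $y$. Since $\R_{Q_i}$ is countable, is closed under finite unions and contains $Q_i$, there is a set $A_i$ which accumulates at $y$ and has finite intersection with every $R\in\R_{Q_i}$ lying in $U$. By countable tightness, we may assume that $A_i=\{z_{i,n}:n\in\w\}$, enumerated injectively. The maps $\gamma_{i,n}:J\to Y$ given by $\gamma_{i,n}(0)=c_i$ and $\gamma_{i,n}(1)=z_{i,n}$ satisfy the hypothesis of Lemma~\ref{l:obs} but not its conclusion. This contradiction completes the proof.
\end{proof}

The space $\IQ$ is a zero-dimensional $\aleph_0$-space which is not hemicompact. So Theorems~\ref{main} and \ref{t:nec} determine the targets for which the question of Gabriyelyan and K\c akol has an affirmative answer.

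\begin{corollary}\label{c:target}
For a space $Y$ the following conditions are equivalent:
\begin{enumerate}
\item $Y$ is a $\Pup$-space;
\item $C_k(X,Y)$ is a $\Pup$-space for every $\aleph_0$-space $X$;
\item $C_k(X,Y)$ is a $\Pyt$-space for every $\aleph_0$-space $X$;
\item $C_k(\IQ,Y)$ is a $\Pyt$-space.
\end{enumerate}
\end{corollary}

In \cite{BG} a class of spaces is called {\em $C_k$-stable} if it is closed under homeomorphisms, subspaces, countable sums and countable products, and contains $C_k(X,Y)$ whenever $X,Y$ belong to the class and $X$ is Lindel\"of.

\begin{corollary}
The $\Pup$-spaces form the largest $C_k$-stable class of $\Pyt$-spaces.
\end{corollary}

\begin{proof}
Subspaces and sums of $\Pup$-spaces are clearly $\Pup$-spaces. In a Lindel\"of $\Pup$-space every locally finite family is countable, so such a space is a $\Pyt_0$-space and hence an $\aleph_0$-space. Thus Corollary~\ref{c:target} takes care of function spaces, and also of countable products, because $\prod_nY_n$ embeds into $C_k(\w,\bigoplus_nY_n)$. Every non-empty $C_k$-stable class contains $\IQ$ \cite[Proposition 2.1]{BG}, so maximality follows from the implication $(4)\Ra(1)$ of Corollary~\ref{c:target}.
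\end{proof}

\section{Preservation of $\Pyt$-spaces by function spaces with hemicompact domain}\label{s4}

\begin{theorem}\label{t:compact}
If $\I$ has countable cofinality and $Y$ is a $\Pyt$-space, then $C_\I(X,Y)$ is a $\Pyt$-space.
\end{theorem}

\begin{proof}
If $\{C_n\}_{n\in\w}$ is cofinal in $\I$, then the restriction maps embed $C_\I(X,Y)$ into $\prod_nC_k(C_n,Y)$. So it suffices to treat $C_k(X,Y)$ for compact $X$. Fix a standard network $\PP$ in $Y$.

Since $X$ need not have a countable network, we shall describe subsets of $X$ by elements of the space $C(X,[0,1])$ with the supremum metric. We decompose this metric space by Stone's method \cite{St}. Well-order it as $(u_\xi)$, and for integers $p\ge12$ let $\B_p$ consist of the non-empty sets of the form
$$\{u\in C(X,[0,1]):\|u-u_\xi\|\le\tfrac14-\tfrac3p\mbox{ and }\|u-u_\eta\|\ge\tfrac14\mbox{ for all }\eta<\xi\}.$$
These sets have diameter at most $\frac12$, and distinct members of $\B_p$ are at distance at least $\frac3p$. Every $u$ lies in a member of some $\B_p$: consider the least $\xi$ with $\|u-u_\xi\|<\frac14$.

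Call a tuple of sets $(S_1,\dots,S_p)$ a {\em chain} if $S_i\cap S_j=\emptyset$ whenever $|i-j|>1$. In a Hausdorff space, a chain of compact sets can be enlarged to a chain of open sets. For a given $p$ we write $I_i=[\frac{i-1}p,\frac ip]$, $1\le i\le p$.

Fix $p\ge12$ and $k\le m$. Put $P^*=P\cup E_{k,m}(P)$ for $P\in\PP_k$, and $P^*=P$ for $P\in\PP_m\setminus\PP_k$. By Lemma~\ref{l:exp}, the indexed family $(P^*)_{P\in\PP_m}$ is locally finite. Given $B\in\B_p$ and finite families $\F_1,\dots,\F_p\subset\PP_m$ whose unions form a chain, let $N(B;\F_1,\dots,\F_p)$ be the set of all $g\in C_k(X,Y)$ such that
\begin{itemize}
\item[(a)] $g(X)$ meets $P^*$ for every $P\in\F_1\cup\dots\cup\F_p$;
\item[(b)] there is $v\in B$ with $g(v^{-1}(I_i))\subset\bigcup\F_i$ for all $i$.
\end{itemize}
Denote the family of these sets by $\N_{p,k,m}$.

\begin{claim}\label{cl:lf}
The family $\N_{p,k,m}$ is locally finite.
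\end{claim}

\begin{proof}
Let $h\in C_k(X,Y)$. The compact set $h(X)$ has an open neighborhood $W$ meeting $P^*$ for only finitely many $P\in\PP_m$. By (a), only finitely many tuples $(\F_1,\dots,\F_p)$ give sets that meet $[X;W]$. It remains to find, for each such tuple, a neighborhood of $h$ meeting $N(B;\F_1,\dots,\F_p)$ for at most one $B$.

Put $Q_i=\bigcup\F_i$. Enlarge the chain of compact sets $h^{-1}(Q_i)$ to a chain of open sets $G_i\subset X$. Then $O=\bigcap_i[X\setminus G_i;Y\setminus Q_i]$ is a neighborhood of $h$. If $g\in O$ satisfies (b) with a function $v$, then $v^{-1}(I_i)\subset g^{-1}(Q_i)\subset G_i$ for all $i$. Let $v,v'$ be two functions arising in this way. If $v(x)\in I_i$ and $v'(x)\in I_j$, then $x\in G_i\cap G_j$, so $|i-j|\le1$. Hence $\|v-v'\|\le\frac2p$, and $v,v'$ cannot lie in different members of $\B_p$.
\end{proof}

\begin{claim}\label{cl:cover}
For every subbasic neighborhood $[C;U]$ of a function $f$ there are numbers $p,k$ and a sequence $(S_m)$ absorbing at $f$ such that, for each $m\ge k$, the set $S_m$ is covered by finitely many $N\in\N_{p,k,m}$ with $f\in N\subset[C;U]$.
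\end{claim}

\begin{proof}
Choose a continuous $\lambda:f(X)\to[0,1]$ equal to $0$ on $f(C)$ and to $1$ on $f(X)\setminus U$. Find $p$ and $B\in\B_p$ with $u=\lambda\circ f\in B$, and put $C_i=u^{-1}(I_i)$. The compact sets $f(C_i)=\lambda^{-1}(I_i)$ form a chain, and $f(C_i)\subset U$ for $i<p$. Enlarge them to a chain of open sets $U_i\subset Y$ with $U_i\subset U$ for $i<p$. The families
$$\F_{i,m}=\{P\in\PP_m:P\subset U_i,\ P\cap f(C_i)\ne\emptyset\}$$
are finite, and the sequence $(\bigcup\F_{i,m})_m$ is absorbing at each point of $f(C_i)$. Choose $k$ such that $f(C_i)\subset\bigcup\F_{i,k}$ for all $i$. For each $Q$ in the finite family $\mathcal Q=\bigcup_i\F_{i,k}$ pick $x_Q\in f^{-1}(Q)$, and put
$$S_m=\bigcap_{i=1}^p\big[C_i;{\textstyle\bigcup}\F_{i,m}\big]\cap\bigcap_{Q\in\mathcal Q}[\{x_Q\};E_{k,m}(Q)].$$
This sequence is absorbing at $f$, by Lemma~\ref{l:key} for constant funnels, Lemma~\ref{l:exp} and Lemma~\ref{l:abs}(2,3).

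Given $m\ge k$ and $g\in S_m$, let
$$\F_i=\{P\in\F_{i,m}:P^*\cap g(X)\ne\emptyset\}\quad\mbox{and}\quad N=N(B;\F_1,\dots,\F_p).$$
The unions of the families $\F_i$ form a chain since they lie in the sets $U_i$. Only finitely many sets $N$ arise for a given $m$. The function $g$ satisfies (a), and it satisfies (b) with $v=u$. As $g(x_Q)\in Q^*$ for $Q\in\mathcal Q$, we have $\F_{i,k}\subset\F_i\subset\F_{i,m}$. Therefore $f$ also satisfies (a), and (b) with $v=u$. So $f,g\in N$.

Finally, let $h\in N$ satisfy (b) with $v\in B$, and let $x\in C$. Since $u(x)=0$, we have $v(x)\le\frac12$. So $v(x)\in I_i$ for some $i<p$, and $h(x)\in U_i\subset U$. Thus $N\subset[C;U]$.
\end{proof}

Let $\N$ consist of the finite intersections of members of $\bigcup_{p,k,m}\N_{p,k,m}$. It is $\sigma$-locally finite by Claim~\ref{cl:lf}. By Claim~\ref{cl:cover} and Lemma~\ref{l:abs}(3), for every neighborhood $O$ of a function $f$ there is a sequence absorbing at $f$ each of whose terms is covered by finitely many $N\in\N$ with $f\in N\subset O$. By the Pigeonhole Principle, $\N$ is a strict Pytkeev network.
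\end{proof}

Theorems~\ref{main}, \ref{t:nec} and \ref{t:compact} give a full classification for zero-dimensional cosmic domains.

\begin{corollary}\label{c:class}
Let $X$ be zero-dimensional and cosmic, and let $Y$ have at least two points. Then $C_\I(X,Y)$ is a $\Pyt$-space if and only if one of the following conditions holds:
\begin{enumerate}
\item $\I$ has countable cofinality and $Y$ is a $\Pyt$-space;
\item $\I$ is a Pytkeev ideal and $Y$ is a $\Pup$-space.
\end{enumerate}
\end{corollary}

\section{Detecting hemicompact spaces by a single $\Pyt$-space}\label{s5}

We now construct the space $\IY$. Let $\Lambda=2^\w$, let $T=\bigcup_{j\in\w}\Lambda^j$ be the tree of finite sequences of elements of $\Lambda$, and let $\Sigma=\Lambda^\w$ be the set of its branches. We write $|s|$ for the length of $s\in T$, and $s\subset t$ if $s$ is an initial segment of $t$. For $s\in T$ and $d\in\Sigma$ put
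$$\delta(s,d)=\begin{cases}|s|&\mbox{if }s\subset d,\\
|s|+\min\{l\in\w:s(i)(l)\ne d(i)(l)\mbox{ for some }i<|s|\}&\mbox{otherwise.}\end{cases}$$

For each $s\in T$ take a metric hedgehog $H_s$ with center $c_s$ and spines $I_{s,\alpha,n}$ of length $1$, indexed by $(\alpha,n)\in\Lambda\times\w$. The endpoint of a spine other than $c_s$ is its {\em tip}. As a set, $\IY$ is the disjoint union of $\Sigma$ and all the hedgehogs $H_s$. For $t\in T$ put
$$Y_t=\{d\in\Sigma:t\subset d\}\cup\bigcup_{s\supset t}H_s.$$
Let $\rho:\IY\to[0,1]$ vanish on $\Sigma$ and equal the distance to $c_s$ on $H_s$.

Let $d\in\Sigma$ and let $\varphi:\w\to\w$ be non-decreasing. Call a spine $I_{s,\alpha,n}$ {\em $(d,\varphi)$-bad} if
\begin{itemize}
\item $n<\varphi(\delta(s,d))$, or
\item $s\subset d$ and $\alpha\ne d(|s|)$.
\end{itemize}
Let $\rho_{d,\varphi}$ equal $\rho$ on the $(d,\varphi)$-bad spines and $0$ elsewhere. This function is continuous on each hedgehog. We declare each $H_s$, with its metric topology, to be an open subspace of $\IY$. As a neighborhood base at $d\in\Sigma$ we take the sets
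$$U(d,k,\varphi)=\{y\in Y_{d|k}:\rho_{d,\varphi}(y)<2^{-k}\},$$
which decrease as $k\in\w$ and $\varphi$ increase.

\begin{proposition}\label{p:Y}
This defines a topology in which $\IY$ is a paracompact $\Pyt$-space.
\end{proposition}

\begin{proof}
Let $d'\in\Sigma\setminus\{d\}$. Choose $i,l$ with $d'(i)(l)\ne d(i)(l)$, and put $\psi(q)=\varphi(q+l)$. If $s\supset d'|(i+1)$, then $s\not\subset d$ and $\delta(s,d)\le|s|+l\le\delta(s,d')+l$. So every $(d,\varphi)$-bad spine of $H_s$ is $(d',\psi)$-bad. Consequently $\rho_{d,\varphi}<2^{-k'}$ on $U(d',k',\psi)$ for all $k'>i$.

It follows that the sets $U(d,k,\varphi)$ are open and the functions $\rho_{d,\varphi}$ are continuous on $\IY$. For each $k$ the family
$$\Pi_k=\{Y_t:|t|=k\}\cup\{H_s:|s|<k\}$$
is a partition of $\IY$ into open, and hence clopen, sets. These facts show that $\IY$ is a regular $T_1$-space.

\begin{claim}
The space $\IY$ is paracompact.
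\end{claim}

\begin{proof}
Given an open cover $\mathcal U$, choose for each $d\in\Sigma$ a set $U_d=U(d,k_d,\varphi_d)$ lying in a member of $\mathcal U$. Let $T_0$ be the set of minimal elements of $\{d|k_d:d\in\Sigma\}$. The sets $Y_t$, $t\in T_0$, together with the hedgehogs not contained in any of them, partition $\IY$ into open sets. If $t=d|k_d$, then $Y_t\setminus U_d$ is closed and misses $\Sigma$, so it is metrizable. Hence each piece of the partition has a locally finite cover refining $\mathcal U$, and so does $\IY$. A regular space in which every open cover has a locally finite refinement, not necessarily open, is paracompact \cite[5.1.11]{Eng}.
\end{proof}

Let $\PP$ consist of a $\sigma$-locally finite base of each hedgehog together with the sets
\begin{align*}
L_t&=\{y\in Y_t:\rho(y)<2^{-|t|}\},\\
M(s,\alpha;k,p)&=(\Sigma\cap Y_{s^\frown\alpha})\cup\bigcup_{n\ge p}\{y\in I_{s,\alpha,n}:\rho(y)\ge2^{-k}\},\\
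N(t;j,i,l,e,p)&=Y_t\cap\Big(\Sigma\cup\bigcup\{I_{s,\alpha,n}:|s|=j,\ s(i)(l)\ne e,\ \alpha\in\Lambda,\ n\ge p\}\Big),
\end{align*}
where $s,t\in T$, $\alpha\in\Lambda$, $e\in\{0,1\}$, and $i,j,k,l,p\in\w$ with $i<j$.

The partitions $\Pi_k$ show that the bases of the hedgehogs together form a $\sigma$-locally finite family. They also show that the sets $L_t$ form a discrete family once $|t|$ is fixed, and that the sets $N(t;j,i,l,e,p)$ do so once $|t|,j,i,l,e,p$ are fixed. The sets $M(s,\alpha;k,p)$ with fixed $|s|,k,p$ form a discrete family too. Indeed, each $Y_t$ with $|t|=|s|+1$ meets just one of them, and their traces on any one hedgehog are at distance at least $2^{-k}$ from each other. So $\PP$ is $\sigma$-locally finite, and the following claim finishes the proof.

\begin{claim}
The family $\PP$ is a strict Pytkeev network in $\IY$.
\end{claim}

\begin{proof}
This is clear at the points of the hedgehogs. Let $d\in\Sigma$, $U=U(d,k,\varphi)$ and $t=d|k$. Consider the set $L_t$ and the sets
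\begin{align*}
M_j&=M(d|j,d(j);k,\varphi(j))&&\mbox{for }j\ge k,\\
N_{j,i,l}&=N(t;j,i,l,d(i)(l),\varphi(j+l))&&\mbox{for }i<j\mbox{ and }l\in\w.
\end{align*}
All of them contain $d$, and clearly $L_t\subset U$. The spines used in $M_j$ are not $(d,\varphi)$-bad. Nor are those used in $N_{j,i,l}$, since for them $s\not\subset d$ and $\delta(s,d)\le j+l$. So all these sets lie in $U$.

Let a set $A$ have finite intersection with each of them. We must show that $A$ does not accumulate at $d$, and we may assume that $A\subset U\setminus L_t$. Then each $y\in A$ has $\rho(y)\ge2^{-k}$ and lies on a unique spine $I_{s,\alpha,n}$. This spine is not $(d,\varphi)$-bad, and $s\supset t$. Let $A_q$ be the set of those $y\in A$ for which $\delta(s,d)=q$.

A point of $A_q$ has $n\ge\varphi(q)$. If $s\subset d$, then $s=d|q$ and $\alpha=d(q)$, so the point lies in $M_q$. Otherwise it lies in one of the finitely many sets $N_{j,i,l}$ with $j+l=q$. Hence $A_q$ is finite. Choose a non-decreasing $\psi:\w\to\w$ such that $\psi(q)>n$ whenever $A_q$ meets a spine $I_{s,\alpha,n}$. Then every point of $A$ lies on a $(d,\psi)$-bad spine, and so $A\cap U(d,k,\psi)=\emptyset$.
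\end{proof}
\end{proof}

\begin{proposition}\label{p:fail}
If $\I$ has a wide funnel, then $C_\I(X,\IY)$ has no $\sigma$-locally finite Pytkeev network.
\end{proposition}

\begin{proof}
Suppose it has one, and take the families $\R(c)$ given by Lemma~\ref{l:obs} for $J=[0,1]$. For $s\in T$ and $R\subset\IY$, let $\Lambda_s(R)$ be the set of all $\alpha\in\Lambda$ such that $R$ contains the tip of $I_{s,\alpha,n}$ for some $n$. Since $\Lambda$ is uncountable and $\R(c_s)$ is countable, there is $\alpha_s\in\Lambda$ with
$$\Lambda_s(R)\ne\{\alpha_s\}\quad\mbox{for all }R\in\R(c_s).$$
Define $d\in\Sigma$ recursively by $d(i)=\alpha_{d|i}$. Let $U=U(d,0,\mathbf 0)$, where $\mathbf 0$ is the zero function. By the second clause in the definition of bad spines, $\Lambda_{d|i}(U)\subset\{d(i)\}$ for all $i$.

Let $\gamma_{i,n}:[0,1]\to I_{d|i,d(i),n}$ be the isometry with $\gamma_{i,n}(0)=c_{d|i}$. Its image lies in $U(d,k,\varphi)$ whenever $i\ge k$ and $n\ge\varphi(i)$. By Lemma~\ref{l:obs}, there are $i$ and $R\in\R(c_{d|i})$ such that $R\subset U$ and $R$ contains some tip $\gamma_{i,n}(1)$. Then $\Lambda_{d|i}(R)=\{d(i)\}=\{\alpha_{d|i}\}$, contrary to the choice of $\alpha_{d|i}$.
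\end{proof}

\begin{theorem}\label{t:hemi}
For an ideal $\I$ of compact sets in a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $\I$ has countable cofinality;
\item $C_\I(X,Y)$ is a $\Pyt$-space for every $\Pyt$-space $Y$;
\item $C_\I(X,\IY)$ is a $\Pyt$-space.
\end{enumerate}
In particular, $C_k(X,\cdot)$ preserves $\Pyt$-spaces if and only if $X$ is hemicompact.
\end{theorem}

\begin{proof}
Theorem~\ref{t:compact} and Proposition~\ref{p:Y} give $(1)\Ra(2)\Ra(3)$. Assume (3). As $\IY$ contains an arc, $C_\I(X,[0,1])$ is a $\Pyt$-space, so $\I$ is a Pytkeev ideal by Theorem~\ref{t:local}. By Proposition~\ref{p:fail} it has no wide funnel, and hence it has countable cofinality.
\end{proof}

Example~\ref{ex}, Proposition~\ref{p:fail} and Corollary~\ref{c:target} give the negative answer to the question of Gabriyelyan and K\c akol in the following form.

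\begin{corollary}
If an $\aleph_0$-space $X$ is not hemicompact (for instance, $X=\IQ$ or $X=\w^\w$), then $C_k(X,\IY)$ has no $\sigma$-locally finite Pytkeev network, strict or not. In particular, the paracompact $\Pyt$-space $\IY$ is not a $\Pup$-space.
\end{corollary}

For domains which are neither cosmic nor hemicompact, one question remains unanswered here.

\begin{problem}
Let $X$ be a Tychonoff space such that $C_k(X,[0,1])$ is a $\Pyt$-space. Is $C_k(X,Y)$ a $\Pyt$-space for every $\Pup$-space $Y$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh, {\em $\Pyt_0$-spaces}, Topology Appl. {\bf 195} (2015), 151--173; arXiv:1311.1468.

\bibitem{Ban2} T.~Banakh, {\em The strong Pytkeev$^*$ property of topological spaces}, arXiv:1607.03599.

\bibitem{BG} T.~Banakh, S.~Gabriyelyan, {\em On the $C_k$-stable closure of the class of (separable) metrizable spaces}, Monatsh. Math. {\bf 180} (2016), 39--64; arXiv:1412.2216.

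\bibitem{BL} T.~Banakh, A.~Leiderman, {\em The strong Pytkeev property in topological spaces}, Topology Appl. {\bf 227} (2017), 10--29; arXiv:1412.4268.

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Fo} L.~Foged, {\em Characterizations of $\aleph$-spaces}, Pacific J. Math. {\bf 110} (1984), 59--63.

\bibitem{GK} S.~Gabriyelyan, J.~K\c akol, {\em On $\Pyt$-spaces and related concepts}, Topology Appl. {\bf 191} (2015), 178--198; arXiv:1412.1494.

\bibitem{GM} P.~Gartside, J.~Morgan, {\em Local networks for function spaces}, Houston J. Math. {\bf 45} (2019).

\bibitem{Gu} J.A.~Guthrie, {\em Mapping spaces and cs-networks}, Pacific J. Math. {\bf 47} (1973), 465--471.

\bibitem{Mi} E.~Michael, {\em $\aleph_0$-spaces}, J. Math. Mech. {\bf 15} (1966), 983--1002.

\bibitem{OM} P.~O'Meara, {\em On paracompactness in function spaces with the compact-open topology}, Proc. Amer. Math. Soc. {\bf 29} (1971), 183--189.

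\bibitem{St} A.H.~Stone, {\em Paracompactness and product spaces}, Bull. Amer. Math. Soc. {\bf 54} (1948), 977--982.

\bibitem{TZ} B.~Tsaban, L.~Zdomskyy, {\em On the Pytkeev property in spaces of continuous functions (II)}, Houston J. Math. {\bf 35} (2009), 563--571.

\end{thebibliography}
\end{document}
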